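# The Takhtajan–Zograf local index theorem as a sum of residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local index theorem for cofinite hyperbolic orbifolds, in every weight and with arbitrary cusps and cone points. The Quillen connection is expressed through one meromorphic quadratic differential, built from a Szegő kernel. Its curvature then follows from the residue theorem.

## 1. Introduction

Let $\Gamma$ be a cofinite Fuchsian group, $X=\Gamma\backslash\mathbb H$, and $Y$ the compact Riemann surface obtained by adding the cusps. The *marked points* $P\in Y$ are the cone points, of order $m=m_P$, and the cusps, where $m=\infty$. Write the hyperbolic metric as $\rho|dz|^2$, and put $dA=\rho\,d^2z$ and $\Delta_0=-\rho^{-1}\partial_z\partial_{\bar z}$.

The Weil–Petersson, cuspidal and elliptic norms of a harmonic Beltrami differential are given by
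$$
\|\mu\|_{\rm WP}^2=\int_X|\mu|^2dA,\qquad
\|\mu\|_P^2=\begin{cases}\int_XE_P\,|\mu|^2dA,&P\text{ a cusp},\\[2pt] \big((\Delta_0+\tfrac12)^{-1}|\mu|^2\big)(P),&P\text{ a cone point}.\end{cases}
$$
Here $E_P$ is the Eisenstein series of $P$ at $s=2$.

Fix an integer $n\ge1$. A *cusp form* is a square-integrable holomorphic $n$-differential on the orbifold $X$. Let $\psi_1,\dots,\psi_d$ be a local holomorphic frame of cusp forms over Teichmüller space $\mathcal T$, and let $Z$ be the Selberg zeta function. Put
$$
N_{ij}=\int_X\psi_i\bar\psi_j\rho^{1-n}d^2z,\qquad
D=\begin{cases}Z(n),&n\ge2,\\ Z'(1),&n=1,\end{cases}\qquad
F=\log\frac{D}{\det N}.
$$
By the definition of the Quillen metric, the determinant line bundles $\lambda_n\cong\lambda_{1-n}$ have first Chern form $\frac i{2\pi}\partial\bar\partial F$. Let $B_1(x)=x-\frac12$ and $B_2(x)=x^2-x+\frac16$.

**Theorem** (Takhtajan–Zograf [TZ2]). *The function $F$ is smooth. If $t$ is one of a system of holomorphic coordinates on $\mathcal T$, and $\mu$ is the harmonic representative of $\partial_t$, then*
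$$
F_{t\bar t}=\frac{B_2(n)}{2\pi}\|\mu\|^2_{\rm WP}-\frac\pi9\sum_{\rm cusps}\|\mu\|_P^2+\frac14\sum_{\rm cone\ points}e(m_P)\,\|\mu\|_P^2,
$$
*where*
$$
e(m)=\frac{B_2(n)}m-m\,B_2\big(\lceil n/m\rceil\big).
$$

Each norm has a Kähler form, which is $\frac i2\|\mu\|^2dt\wedge d\bar t$ on the $t$-line. In these terms the theorem says
$$
c_1(\lambda_n)=c_1(\lambda_{1-n})=\frac{6n^2-6n+1}{12\pi^2}\,\omega_{\rm WP}-\frac19\,\omega_{\rm cusp}+\frac1{4\pi}\sum_P e(m_P)\,\omega_P^{\rm ell}.
$$
Put $k=n-1$. Since $B_2(x)=B_2(1-x)$ and $1-\lceil n/m\rceil=\{k/m\}-k/m$, we have
$$
e(m)=2kB_1(\{k/m\})-mB_2(\{k/m\})+\frac{6k+1}{6m}.
$$
This is the coefficient in the published correction to [TZ2] and in the introduction of its arXiv version. The display in Theorem 2 of that version misprints it.

### Previous proofs

The compact smooth case is in [BK, ZT]. The case with cusps is in [TZ1], with other proofs in [AR, Fr]. For $n=1$, Freixas i Montplet and von Pippich [FP] obtain a stronger isometry by analytic surgery.

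I know of two proofs of the full theorem. That of [TZ2] differentiates a regularized Green function in moduli. It imports from [TZ1] the first variation of $Z$, the curvature of the $L^2$ metric and three of the resulting integrals. It then computes three further boundary terms, with a separate argument for $m=2$. Teo's proof [T] expands the second variation of $\log\det N$ over $\Gamma$ and evaluates the identity, hyperbolic, parabolic and elliptic contributions, partly by computer algebra.

### What is new

The new contribution is the proof, together with the compact expression for $e(m)$ that it produces. We combine $D$ and $\det N$ after only one derivative. What remains is a meromorphic quadratic differential $Q$, the sum of a term holomorphic in moduli and a Schwarzian derivative. Its $\bar t$-derivative gives the Weil–Petersson term, and one residue at each marked point gives the rest.

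No Green function or Poincaré series is differentiated in moduli. The curvature of the $L^2$ metric and the second variation of $Z$ are never computed. There are no sums over roots of unity, and $m=2$ is not a special case.

Several ingredients are borrowed ideas, and are proved again here:

- The identities of §2 are due to Ahlfors and Wolpert [A, W1, W2]. We derive them with the horizontal lift used by Schumacher [S].
- The operator $T$ of §3 is the stress tensor of conformal field theory [M]. McIntyre and Takhtajan [MT] used it, with Schottky groups and the Liouville action, to factorize $D/\det N$ for compact surfaces. For Szegő kernels in variational formulas, see [Fa].
- The series in §5.2 and its relation to $\partial\log Z$ come from [ZT, TZ1, TZ2].

### Facts assumed

Besides textbook analysis and the Riemann–Roch, Künneth and Grauert theorems, we use the following.

**(a)** The curves $Y$ form a holomorphic family over $\mathcal T$, with the marked points as sections. The uniformizations $\mathbb H\to X$ can be chosen to vary smoothly [AB, B].

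**(b)** Gardiner's formula [G]: if $z\mapsto e^{\ell}z$ belongs to $\Gamma$, then
$$\ell_t=\frac1\pi\int_{z\in\mathbb H,\ 1<|z|<e^\ell}\mu\,z^{-2}d^2z.$$
In particular $|\ell_t|\le\ell\sup|\mu|$.

**(c)** The Euler product for $Z(s)$ converges for $s>1$, and $Z$ has a simple zero at $s=1$ [H].

**(d)** In the cusp $P'$, at height $y$, we have $E_P=\delta_{PP'}y^2+\mathrm{const}/y$ up to exponentially small terms [H].

## 2. The hyperbolic metric in a family

The coordinates on $\mathcal T$ other than $t$ are treated as parameters, and all bounds are locally uniform on $\mathcal T$. Let $(t,z)$ be holomorphic coordinates on the family. Put
$$\varphi=\log\rho,\qquad \Sigma=\varphi_{zz}-\tfrac12\varphi_z^2.$$
Then $\varphi_{z\bar z}=\rho/2$, and $\Sigma$ is the Schwarzian derivative of a uniformizing coordinate with respect to $z$.

Near a marked point choose holomorphic coordinates $(t,x)$ with $P=\{x=0\}$. Put $\zeta=\log x$, and at a cone point put $v=x^{1/m}$. Uniformization gives a function $\xi=xe^{h(t,x)}$ such that $\xi^{1/m}$ is a Poincaré disc coordinate at a cone point, and $(2\pi i)^{-1}\log\xi$ is a half-plane coordinate at a cusp. The function $h$ is holomorphic in $x$, and is smooth in $(t,x)$ by (a) and Cauchy's formula. Hence, in the coordinate $\zeta$,
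$$
\Sigma=-\frac1{2m^2}+O(x).\tag{1}
$$
At a cone point the metric is smooth in $(t,v)$. At a cusp, with $\tau(t)=2\operatorname{Re}h(t,0)$, we have in the coordinate $\zeta$
$$
\varphi\approx\log4-2\log|\zeta+\bar\zeta+\tau|,\qquad \zeta+\bar\zeta+\tau\approx-4\pi y.\tag{2}
$$
Here $\approx$ means equality up to terms that decay exponentially in $y$, together with their derivatives.

Define
$$
a=-\varphi_{t\bar z}/\varphi_{z\bar z},\qquad \mu=a_{\bar z},\qquad b=a_{\bar t},\qquad f=\varphi_{t\bar t}+a\varphi_{z\bar t}.
$$
The field $V=\partial_t+a\partial_z$ is the lift of $\partial_t$ orthogonal to the fibres for $\partial\bar\partial\varphi$. So $V$, the function $f=\partial\bar\partial\varphi(V,\bar V)$, and the vector-valued form $\bar\partial a=\mu\,d\bar z+b\,d\bar t$ do not depend on the choice of $z$.

**Lemma 1.** *The differential $\mu$ is the harmonic representative of $\partial_t$, and*
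$$
\varphi_t+a\varphi_z+a_z=0,\qquad(\rho\mu)_z=0,\qquad\Sigma_{\bar t}=-\tfrac12\rho\bar\mu.\tag{3}
$$
*At a cone point, in the coordinate $v$, we have $b_v(0)=-\frac12\|\mu\|_P^2$. At a cusp, in the coordinate $\zeta$, we have $b\approx-\frac{4\pi}3\|\mu\|^2_P$.*

*Proof.* Applying $\partial_z$ to $\varphi_{t\bar z}=-\rho a/2$ gives the first identity. Its $\bar z$- and $\bar t$-derivatives are
$$(\rho\mu)_z=0,\qquad(\rho b)_z=-\rho f.$$
Also $\Sigma_{\bar t}=(\partial_z-\varphi_z)(-\rho\bar a/2)=-\rho\bar\mu/2$.

At a cone point $a(t,0)=0$ by rotational symmetry. At a cusp $a\approx-\tau_t$ by (2). So $V$ is tangent to the marked sections, and $\mu$ represents $\partial_t$. It is harmonic because, by (1) and (3), $\rho\bar\mu$ is holomorphic with at most simple poles on $Y$.

Differentiating the definition of $f$ gives $f_{\bar z}=-\frac12\rho(b+\bar a\mu)$. Hence $f_{z\bar z}=\frac12\rho(f-|\mu|^2)$, that is,
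$$(\Delta_0+\tfrac12)f=\tfrac12|\mu|^2.$$
At a cusp $b\approx b_P:=-\tau_{t\bar t}$, so $f=-b_\zeta-\varphi_\zeta b\approx-b_P/(2\pi y)$. Thus $f$ is bounded, and $f=\frac12(\Delta_0+\frac12)^{-1}|\mu|^2$.

At a cone point $b(0)=0$, so $b_v(0)=-f(P)=-\frac12\|\mu\|_P^2$.

At a cusp we use Green's formula, the equation $(\Delta_0+\frac12)E_P=0$, and (d). Only the horocycle at $P$ contributes, and
$$
\|\mu\|_P^2=\lim_{y\to\infty}\tfrac12\big(f\,\partial_yE_P-E_P\,\partial_yf\big)=-\frac{3b_P}{4\pi}.\qquad\square
$$

The Lie derivative along $V$ of a holomorphic family of $n$-differentials is
$$
L\psi=\psi_t+a\psi_z+na_z\psi,\qquad\text{so that}\qquad(L\psi)_{\bar z}=\mu\psi_z+n\mu_z\psi.\tag{4}
$$

## 3. The quadratic differential $Q$

### The Szegő kernel

Put $r=\lceil n/m\rceil$ at a cone point and $r=1$ at a cusp. Let $K$ be the canonical bundle of $Y$. Cusp forms are the sections of the line bundle $\mathcal L$ that equals $K^n$ away from the marked points and is generated by $x^rd\zeta^n$ at each of them.

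For $n\ge2$, the inequality $n-r\ge(n-1)(1-1/m)$ gives
$$\deg\mathcal L-\deg K\ge(n-1)\operatorname{area}(X)/2\pi>0,$$
so $H^1(\mathcal L)=0$. For $n=1$ we have $\mathcal L=K$. In that case replace $\mathcal L$ by $K(p_0)$, where $p_0$ is an unmarked point. This keeps the same sections and makes $H^1$ vanish.

For $d$ generic points $p_1,\dots,p_d$, the bundle $\mathcal M=\mathcal L(-p_1-\dots-p_d)$ has $H^0=H^1=0$. Extend all the $p_j$ to local holomorphic sections of the family, and choose holomorphic fibre coordinates $x$ vanishing on them. Since $\partial\bar\partial F$ does not depend on the frame, we may assume
$$\psi_j(p_i)=\delta_{ij}\qquad(1\le i,j\le d)$$
in these coordinates.

On $Y\times Y$, with diagonal $\Delta$, consider the exact sequence
$$
0\to\mathcal M\boxtimes K\mathcal M^{-1}\to(\mathcal M\boxtimes K\mathcal M^{-1})(\Delta)\to\mathcal O_\Delta\to0 .
$$
The first sheaf has no cohomology, by Künneth. So the middle one has a unique section $S(z,w)$ with polar part $1/(z-w)$ along $\Delta$. By Grauert's theorem, **$S$ is holomorphic in $t$**.

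We regard $S$ as a meromorphic $n$-differential in $z$ and $(1-n)$-differential in $w$. It has the following local forms.

- **At a marked point.** Near $(P,P)$, in the frame $d\zeta^nd\zeta'^{\,1-n}$,
$$
S=x^rx'^{\,1-r}\Big(\frac1{x-x'}+\text{hol.}\Big)=\frac{e^{r(\zeta-\zeta')}}{e^{\zeta-\zeta'}-1}+x^rx'^{\,1-r}\cdot\text{hol.}\tag{5}
$$

- **At $p_j$, $j\ge1$.** Near $(p_j,p_j)$ we have $S=\frac zw\big(\frac1{z-w}+\text{hol.}\big)$. The residue at $w=p_j$ is therefore a section of $\mathcal M(p_j)$ with value $1$ at $p_j$, so it is $\psi_j$. Thus
$$
S=\frac1{z-w}+\frac{\psi_j(z)}w+\text{hol.}\tag{6}
$$

- **At $p_0$, when $n=1$.** The residue theorem in $z$ gives $S=\frac1{z-w}-\frac1z+\text{hol.}$

At a cone point, rewriting (5) in $v,v'$ produces the exponents $mr-n$ and $m(1-r)+n-1$. Both are nonnegative. So the lift of $S$ to $\mathbb H\times\mathbb H$ has only the poles $\gamma'(z)^n/(\gamma z-w)$ for $\gamma\in\Gamma$, and those over the $p_j$.

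### The stress tensor

In a local coordinate put
$$
S^\circ=S-\frac1{z-w},\qquad A=S^\circ\big|_{w=z},\qquad T=\big((1-n)\partial_z-n\partial_w\big)S^\circ\big|_{w=z}.
$$

**Lemma 2.** *The expression $\alpha=A-(n-\frac12)\varphi_z$ is a $(1,0)$-form, and*
$$Q=T+B_2(n)\Sigma$$
*is a meromorphic quadratic differential on $Y$. It satisfies*
$$Q_{\bar t}=-\tfrac12B_2(n)\rho\bar\mu.\tag{7}$$
*Its only poles are at the marked points, where*
$$
Q=(\kappa+O(x))\,d\zeta^2,\qquad\kappa=\tfrac12\big(B_2(r)-B_2(n)/m^2\big),\tag{8}
$$
*and at $p_1,\dots,p_d$, where*
$$Q=\big(nx^{-2}+\psi_j'(0)x^{-1}+O(1)\big)dx^2.\tag{9}$$

*Proof.* Let $g$ be a change of coordinate. Put $\omega=g''/g'$, so that the Schwarzian of $g$ is $\{g\}=\omega'-\frac12\omega^2$. Write $\nu=n-\frac12$, $z=c+s/2$ and $w=c-s/2$. Multiply the classical expansion
$$\frac{\sqrt{g'(z)g'(w)}}{g(z)-g(w)}=\frac1s+\frac s{12}\{g\}(c)+O(s^3)$$
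by $(g'(z)/g'(w))^\nu=\exp(\nu\omega(c)s+O(s^3))$. This gives
$$
\frac{g'(z)^ng'(w)^{1-n}}{g(z)-g(w)}-\frac1s=\nu\omega+s\Big(\frac{\{g\}}{12}+\frac{\nu^2\omega^2}2\Big)+O(s^2).
$$
The operator $(1-n)\partial_z-n\partial_w=\partial_s-\nu\partial_c$, restricted to the diagonal, is covariant on smooth kernels of weight $(n,1-n)$, because the two terms containing $\omega$ cancel. Applied to the last display, it gives
$$(\tfrac1{12}-\nu^2)\{g\}=-B_2(n)\{g\}.$$
So $A$ and $T$ transform with the extra terms $\nu\omega$ and $-B_2(n)\{g\}$. The extra terms for $\varphi_z$ and $\Sigma$ are $\omega$ and $\{g\}$. Hence $\alpha$ and $Q$ are tensors.

Since $T_{\bar t}=0$, formula (7) follows from (3). Formula (8) follows from (1), (5) and the generating function
$$\frac{e^{rs}}{e^s-1}=\frac1s+B_1(r)+\tfrac12B_2(r)\,s+\cdots.$$
Formula (9) follows from (6). When $n=1$ there is no pole at $p_0$, because $\partial_w$ kills $1/z$. $\square$

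Call the marked points and the $p_j$ *special*. Let $X_\delta$ be the complement in $Y$ of the discs $|x|<\delta$ about them. From now on $\int_X$ means $\lim_{\delta\to0}\int_{X_\delta}$, and we omit $d^2z$.

The density $Q\mu$ decays exponentially in the cusps. At the other special points it is $\mathrm{const}\cdot v^{-2}+O(|v|^{-1})$, with $v=x$ at $p_j$. So its integral converges locally uniformly on $\mathcal T$ and does not depend on the coordinates used to cut out the discs.

**Proposition.** *The function $F$ is $C^1$, and*
$$
F_t=-\frac1\pi\int_XQ\mu-\sum_{j=1}^d(L\psi_j)(p_j).\tag{10}
$$

We prove this in §5, after deducing the theorem from it.

## 4. Proof of the theorem

Let $\vartheta$ run through a partition of unity on the family, subordinate to coordinate charts, with the chart $(t,x)$ near each special point. Since $\mu_{\bar t}=b_{\bar z}$ and $Q_{\bar z}=0$,
$$
(\vartheta Q\mu)_{\bar t}=\vartheta Q_{\bar t}\,\mu+(\vartheta Qb)_{\bar z}+Q(\vartheta_{\bar t}\mu-\vartheta_{\bar z}b).
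$$
The last term is the coefficient of the invariant form $Q\,\bar\partial\vartheta\wedge\bar\partial a$, so it sums to zero over $\vartheta$. By Stokes' theorem and (7),
$$
-\frac1\pi\,\partial_{\bar t}\int_{X_\delta}Q\mu=\frac{B_2(n)}{2\pi}\int_{X_\delta}|\mu|^2dA+\sum_{\rm special}\frac1{2\pi i}\oint_{|x|=\delta}Qb\,dx .
$$
Let $\delta\to0$. Lemmas 1 and 2 give the limits of the contour terms.

- **At a cusp**, $\kappa=\frac1{12}$. The limit is
$$\kappa\, b_P=-\frac\pi9\|\mu\|_P^2.$$
- **At a cone point**, $Q=(m^2\kappa v^{-2}+O(1))dv^2$, and the contour is $1/m$ of a $v$-circle. The limit is
$$m\kappa\,b_v(0)=\tfrac14e(m)\|\mu\|^2_P.$$
- **At $p_j$, $j\ge1$**, the limit is $nb_x(0)+\psi_j'(0)b(0)$. By (4) this equals $\partial_{\bar t}\big((L\psi_j)(p_j)\big)$, so it cancels against the derivative of the sum in (10).
- **At $p_0$** the limit is zero.

All these limits are locally uniform on $\mathcal T$, so the theorem's formula holds in the sense of distributions. Its right side is smooth, by §2. Summing over the coordinates of $\mathcal T$ shows that $F$ has a smooth Laplacian. Hence $F$ is smooth. $\blacksquare$

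## 5. Proof of the proposition

### 5.1. The Gram determinant

Let $\beta_j$ be the linear combinations of the $\rho^{1-n}\bar\psi_i$ with $\int_X\psi_i\beta_j=\delta_{ij}$. For an exponentially decaying density $G$, differentiation along $V$ gives $\partial_t\int_XG=\int_X(G_t+(aG)_z)$. With the first identity in (3), this yields $\partial_tN_{ij}=\int_X(L\psi_i)\bar\psi_j\rho^{1-n}$. Therefore
$$\partial_t\log\det N=\sum_j\int_X\beta_j\,L\psi_j.$$

Project $S(\cdot,w)$ off the cusp forms by setting
$$
\chi_j(w)=-\int_XS(z,w)\beta_j(z)\,d^2z,\qquad C(z,w)=S(z,w)+\sum_j\psi_j(z)\chi_j(w).
$$
By (6), $\chi_j=-1/w+\text{smooth}$ at $p_j$. Elsewhere on $\mathbb H$ it is locally a Cauchy transform plus a holomorphic function, so it is smooth and satisfies $(\chi_j)_{\bar w}=\pi\beta_j$. In a cusp, (5) gives
$$S=O\big(1+1/\operatorname{dist}(\zeta,\zeta')\big),\tag{11}$$
with distance measured in $\mathbb C/2\pi i\mathbb Z$. So $\chi_j$ is bounded there in the coordinate $\zeta$.

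In $C$ the poles at $w=p_j$ cancel. Thus, for nonspecial $z$, the only singularities of $C(z,\cdot)$ on $\mathbb H$ are the poles $\gamma'(z)^n/(\gamma z-w)$.

Define a quadratic differential $R$ by giving its value at a nonspecial point $z$ in a Poincaré disc coordinate centred at $z$:
$$R=\partial_w\big(C(0,w)+1/w\big)\big|_{w=0}.$$
At the centre of the disc, $\varphi_z=\varphi_{zz}=\mu_z=0$. There we have
$$
Q=(1-n)\alpha_z-\partial_wS^\circ,\qquad R=\partial_wS^\circ+\sum_j\psi_j(\chi_j)_z,
$$
and, by (4),
$$(\chi_jL\psi_j)_{\bar z}=\pi\beta_jL\psi_j+\mu\chi_j\psi_j'.$$
Put $\eta=(n-1)\alpha-\sum_j\psi_j\chi_j$. These three equations give the identity of densities
$$
-Q\mu=R\mu-\pi\sum_j\beta_jL\psi_j+\sum_j(\chi_jL\psi_j)_{\bar z}+(\mu\eta)_z .
$$

Integrate over $X_\delta$ and let $\delta\to0$. The boundary terms in the cusps vanish, because $\mu$ and $L\psi_j$ decay exponentially. At the other special points $\eta=\mathrm{const}/v+O(1)$ and $\oint d\bar v/v=0$, so $(\mu\eta)_z$ contributes nothing. The pole of $\chi_j$ contributes $\pi(L\psi_j)(p_j)$. Hence
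$$
-\frac1\pi\int_XQ\mu-\sum_j(L\psi_j)(p_j)=\frac1\pi\int_XR\mu-\partial_t\log\det N .
$$
In particular $\int_XR\mu$ is continuous on $\mathcal T$. It remains to prove
$$
\frac1\pi\int_XR\mu=\partial_t\log D.\tag{12}
$$

### 5.2. Expansion of $R$ over the group

Work in the disc centred at $z$, and put $\sigma=1-|w|^2=\cosh^{-2}\big(\frac12\operatorname{dist}(z,w)\big)$.

Away from the poles, $\partial_{\bar w}C(0,w)$ is $\sigma^{2n-2}$ times an antiholomorphic function on the disc. So $w^{-2}\partial_{\bar w}C$ has mean zero on every circle about $0$. The Cauchy–Pompeiu formula therefore has no area term, and for circles avoiding the poles it reads
$$
\frac1{2\pi i}\oint_{|w|=s}C(0,w)\frac{dw}{w^2}=R-\sum_{0<|\gamma(0)|<s}R_\gamma,\qquad R_\gamma=\frac{\gamma'(0)^n}{\gamma(0)^2}.
$$
For $0<\varepsilon\le1$ put $W=\min(1,2\sigma)^\varepsilon$, a function of $|w|$ that decreases from $1$ to $0$. Averaging over $s$ against $-dW$ gives
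$$R-R^\varepsilon=\Lambda_\varepsilon\big(C(z,\cdot)\big),$$
where
$$
R^\varepsilon=\sum_{\gamma\ne1}W(\gamma(0))R_\gamma,\qquad
\Lambda_\varepsilon(H)=\frac{2^\varepsilon\varepsilon}\pi\int_{0<\sigma<1/2}H(w)\,\sigma^{\varepsilon-1}\frac{d^2w}w.
$$

To see that these converge, put $M(z)=\#\{\gamma:\operatorname{dist}(z,\gamma z)\le2\}$. This is locally bounded and is $O(y)$ in the cusps. The unit balls about the points $\gamma z$ overlap at most $M(z)$ times, and $\sigma$ varies by a bounded factor on a unit ball. Since $\int_{\mathbb H}\sigma^{n+\varepsilon}dA=4\pi/(n-1+\varepsilon)$, we get
$$
\sum_\gamma\sigma(\gamma z,w)^{n+\varepsilon}\le\frac{c\,M(z)}{n-1+\varepsilon}\qquad\text{for all }w.\tag{13}
$$
As $|\gamma'(0)|=\sigma(\gamma z,z)$, the series $R^\varepsilon$ converges absolutely. For a $\Gamma$-invariant $(1-n)$-differential $H$, folding the integral onto $X$ gives
$$
|\Lambda_\varepsilon(H)|\le c\,\frac{\varepsilon}{n-1+\varepsilon}\,M(z)\,\|H\|_{L^1(X)},\tag{14}
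$$
where the norm is taken in the hyperbolic metric.

**Lemma 3.** *As $\varepsilon\to0$, we have $\int_XR^\varepsilon\mu\to\int_XR\mu$, with a bound that is uniform in $\varepsilon$ and locally uniform on $\mathcal T$.*

*Proof.* The kernel $C$ has only simple poles, it obeys (11) in the cusps, and $\mu$ decays exponentially. Hence
$$\int_X|\mu(z)|\,M(z)\,\|C(z,\cdot)\|_{L^1(X)}\,dA(z)<\infty,$$
locally uniformly on $\mathcal T$. By (14) and dominated convergence, it suffices to show that $\Lambda_\varepsilon(H)\to0$ for fixed $z$ and $H\in L^1(X)$. For $n\ge2$ this is immediate from (14).

For $n=1$, (14) says that the functionals $\Lambda_\varepsilon$ are uniformly bounded, so it suffices to treat a dense subspace. The constants and the Laplacians of test functions on $X$ span one. Indeed, a bounded function annihilating them is harmonic, extends to $Y$, is therefore constant, and so is zero.

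By rotational symmetry $\Lambda_\varepsilon(1)=0$. For $H=\sigma^2g_{w\bar w}$, with $g$ a test function,
$$
\Lambda_\varepsilon(H)=\frac{2^\varepsilon\varepsilon}\pi\int_{0<\sigma<1/2}g_{w\bar w}\,\frac{\sigma^{1+\varepsilon}}w\,d^2w.
$$
Integrate by parts twice. Since $g$ and $\sigma|\nabla g|$ are bounded on the disc, the boundary terms vanish at $|w|=1$ and are $O(1)$ at $\sigma=\frac12$. Moreover,
$$\partial_w\partial_{\bar w}(\sigma^{1+\varepsilon}/w)=\varepsilon(1+\varepsilon)\bar w\,\sigma^{\varepsilon-1}$$
has Euclidean $L^1$ norm at most $2\pi$. So $\Lambda_\varepsilon(H)=O(\varepsilon)$. $\square$

### 5.3. The zeta function

Returning to $\mathbb H$ through the disc coordinate $(w-z)/(w-\bar z)$, we find
$$
R_\gamma(z)=\frac{\gamma'(z)^n}{(\gamma z-z)^2}\Big(\frac{z-\bar z}{\gamma z-\bar z}\Big)^{2n-2}.
$$
By (13), $\sum W|R_\gamma|$ grows at most polynomially in the cusps. Near a cone point it is bounded once the finitely many terms from the stabilizer are removed. We may therefore unfold:
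$$
\int_XR^\varepsilon\mu=\sum_{[\gamma]\neq1}\int_{\Gamma_\gamma\backslash\mathbb H}WR_\gamma\,\mu .
$$
The sum is over conjugacy classes, $\Gamma_\gamma$ is the centralizer, and each elliptic integral is a principal value at the fixed point. The differential $WR_\gamma$ is invariant under the one-parameter group through $\gamma$.

**Parabolic classes contribute zero.** Here $WR_\gamma$ depends only on $y$, while $\mu$ has mean zero on closed horocycles.

**Elliptic classes contribute zero.** In a disc coordinate $u$ centred at the fixed point, $WR_\gamma\mu$ is a radial function times $u^{-2}$ times an antiholomorphic function. So it has mean zero on circles.

**Hyperbolic classes.** Normalize $\gamma z=qz$ with $q=e^{-j\ell}$, where $j\ge1$ and $\Gamma_\gamma$ is generated by $z\mapsto e^\ell z$. The Euler product says
$$\log Z(s)=-\sum_{[\gamma]}\frac1j\,\frac{q^s}{1-q}.$$
By (b) and (c) we may differentiate termwise for $s>1$:
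$$
\partial_t\log Z(s)=\sum_{[\gamma]}\ell_t\,\frac{q^s}{(1-q)^2}\,\big(s-(s-1)q\big).\tag{15}
$$

Write $\theta=\arg z$ and $\mu=y^2\bar\phi$, with $\phi$ holomorphic. Then
$$\mu z^{-2}d^2z=\sin^2\theta\;\overline{z^2\phi}\;d\log|z|\,d\theta.$$
By Cauchy's theorem, the integral of $\overline{z^2\phi}$ over a period of $\log|z|$ does not depend on $\theta$. By (b) it equals $2\ell_t$. Therefore
$$
\frac1\pi\int_XR^\varepsilon\mu=\sum_{[\gamma]}\ell_t\,\frac{q^n}{(1-q)^2}\cdot\frac2\pi\int_0^\pi\sin^2\theta\;J(e^{2i\theta})\,W\,d\theta,\tag{16}
$$
where
$$J(u)=\Big(\frac{1-u}{1-qu}\Big)^{2n-2},\qquad W=\min\Big(1,\frac{8q\sin^2\theta}{|1-qe^{2i\theta}|^2}\Big)^{\varepsilon}.$$
The function $J$ is holomorphic on the closed unit disc, and $4\sin^2\theta=2-e^{2i\theta}-e^{-2i\theta}$. So
$$
\frac2\pi\int_0^\pi\sin^2\theta\;J(e^{2i\theta})\,d\theta=J(0)-\tfrac12J'(0)=n-(n-1)q.
$$
Thus, as $\varepsilon\to0$, each term of (16) tends to the corresponding term of (15) at $s=n$.

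For $n\ge2$ the terms are $O(\ell q^2)$, which is summable. Dominated convergence and Lemma 3 give (12).

For $n=1$ we compare (16) with (15) at $s=1+\varepsilon$. Uniformly in $\varepsilon$, their terms are respectively
$$
\ell_t\big(c_\varepsilon q^{1+\varepsilon}+O(q^2)\big)\qquad\text{and}\qquad\ell_t\big((1+\varepsilon)q^{1+\varepsilon}+O(q^2)\big),
$$
where $c_\varepsilon=\frac2\pi\int_0^\pi\sin^2\theta\,(8\sin^2\theta)^\varepsilon d\theta\to1$. Hence
$$
\partial_t\log Z(1+\varepsilon)-\frac{1+\varepsilon}{\pi c_\varepsilon}\int_XR^\varepsilon\mu
$$
is a series whose terms are $O(\ell q^2)$ and tend to zero. By Lemma 3,
$$\partial_t\log\big(Z(1+\varepsilon)/\varepsilon\big)\longrightarrow\frac1\pi\int_XR\mu$$
pointwise and locally boundedly, for each coordinate $t$.

The real functions $\log(Z(1+\varepsilon)/\varepsilon)$ are therefore equicontinuous, and by (c) they converge locally uniformly to $\log Z'(1)$. So (12) holds in the sense of distributions. Its right side is continuous, so $\log Z'(1)$ is $C^1$ and (12) holds pointwise. This proves the proposition. $\blacksquare$
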